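\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}

\title[Cluster categories and singularity categories]{A direct proof of Hanihara's
equivalence between cluster categories and singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

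\begin{document}
\begin{abstract}
Hanihara proved that the cluster category of a negatively graded Calabi--Yau algebra,
regarded as a dg algebra with zero differential, is the singularity category of a finite
dimensional algebra $B$. We give a short, self-contained proof by writing down the
equivalence. It sends a dg module to a window of consecutive components, which is
naturally a $B$-module. The proof uses no dg orbit categories, Koszul duality or tilting
theory, and it works under weaker hypotheses.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field and $R=\bigoplus_{i\le0}R_i\ne0$ a graded $k$-algebra with every $R_i$
finite dimensional. Modules are right modules, $M(l)_i=M_{l+i}$, and $D$ is the graded
$k$-dual. Write $R^\dg$ for $R$ regarded as a dg algebra with zero differential. Let
$\D_\fd\subset\D(R^\dg)$ consist of the dg modules with finite dimensional total
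cohomology. Under our hypotheses these are perfect, and the \emph{cluster category} is
\[ \C=\per R^\dg/\D_\fd . \]
For an integer $a\ge1$, consider the matrix algebra $A$, the $A$-bimodule $U$ and the
trivial extension $B$ given by
\[ A=(R_{q-p})_{0\le p,q<a},\qquad U=(R_{q-p-1})_{0\le p,q<a},\qquad B=A\oplus U. \]
Let $e_0,\dots,e_{a-1}\in A$ be the diagonal matrix units. The \emph{singularity
category} of $B$ is $\D_\sg(B)=\D^b(\operatorname{mod}B)/\per B$.

The algebra $R$ is \emph{bimodule $(d+1)$-Calabi--Yau of $a$-invariant $a$} if it is
perfect as a graded bimodule and $\RHom_{R^e}(R,R^e)(a)[d+1]\simeq R$.

\begin{Thm}[{Hanihara \cite[Theorem 1.4, Proposition 6.3]{H1}}]\label{A}
Let $R$ be bimodule $(d+1)$-Calabi--Yau of $a$-invariant $a$, and put $m=d+a$.
\begin{enumerate}
\item There is a triangle equivalence $\C\simeq\D_\sg(B)$.
\item These categories are twisted $m$-Calabi--Yau and have an $m$-cluster tilting
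object. Precisely, $\C$ is $\Hom$-finite with Serre functor $\eps[m]$, where $\eps$ is the
twist by $r\mapsto(-1)^{(a+1)|r|}r$, and $R\in\C$ is $m$-cluster tilting.
\item $B$ has self-injective dimension at most $d$ on both sides.
\end{enumerate}
\end{Thm}

\subsection*{Previous work}
The case of preprojective algebras of non-Dynkin quivers is in \cite{BIRS,ART}.
Hanihara's proof of (1) starts from the tilting theorem of Minamoto--Mori \cite{MM}. It
then joins the two categories by a chain of equivalences through three auxiliary dg
algebras and two dg orbit categories. The links are Keller's theorem on triangulated
hulls \cite{K1} (twice), a new theorem comparing the dg orbit categories of inverse
functors, relative Koszul duality \cite{Am}, and two changes of dg algebra. Part (2)
rests on a dg bimodule computation and on the theory of Amiot, Guo and Iyama--Yang
\cite{Am,Guo,IY}.

Later papers extend this machinery: a Morita theorem for Adams graded dg categories
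\cite{HI}, the universal property of dg orbit categories \cite{FKQ}, and folded cluster
categories \cite{H2}. The theorems of \cite{H3,To} reconstruct a dg category from a
cluster tilting object. To apply them to $\D_\sg(B)$, one must first find such an object
and compute its truncated dg endomorphism algebra. I know of no earlier proof of (1) that
gives the functor directly.

\subsection*{What is new}
We replace the chain by a single explicit functor. Let $(N,\delta)$ be a dg module. The
space of row vectors $N_n\oplus\dots\oplus N_{n+a-1}$ becomes a $B$-module $M^n(N)$ under
\begin{equation}\label{action}
y\cdot(\alpha,u)=y\alpha-(-1)^n(\delta y)u\qquad(\alpha\in A,\ u\in U).
\end{equation}
Write $\RHom_\gr$ for derived Hom in the category of graded $R$-modules.

\begin{Thm}\label{B}
Assume the following.
\begin{itemize}
\item[(H1)] Every finite dimensional graded $R$-module concentrated in degree $0$ has a
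finite resolution with terms in $\add\{R,R(1),\dots,R(a)\}$.
\item[(H2)] $\RHom_\gr(R_0,R(j))=0$ for $j\ll0$.
\end{itemize}
Then there is a triangle equivalence $G\colon\C\to\D_\sg(B)$ with $GR=e_0A$. If the
underlying graded module of $N$ is finitely generated projective, then
$GN\cong M^n(N)[-n]$ for $n\ll0$.
\end{Thm}

Section~\ref{main} proves Theorem~\ref{B} by elementary homological algebra.
Section~\ref{cy} checks (H1) and (H2) for Calabi--Yau algebras and gives parts (1) and
(3) of Theorem~\ref{A}. Section~\ref{ct} proves part (2). None of the results listed
above is used; citations in those sections only credit ideas.

\section{Standard facts}

A finitely generated graded projective $R$-module is a finite sum of modules $fR(l)$ with
$f\in R_0$ idempotent. A graded module concentrated in degrees $\le n$ has a minimal
projective resolution. Its terms are generated in degrees $\le n$, and it is a summand of
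every projective resolution. Thus (H1), applied to $R_0=R/R_{<0}$, gives
\begin{equation}\label{res}
R_{<0}\text{ has a finite resolution with terms in }\add\{R(1),\dots,R(a)\}.
\end{equation}

A dg module is a graded $R$-module $N$ with an $R$-linear map $\delta$ of degree $1$ and
square zero, and $N[1]=(N(1),-\delta)$. Graded modules are regarded as dg modules with
$\delta=0$. An unadorned $\Hom$ is taken in $\D(R^\dg)$.

Call $N$ \emph{finite projective} if its underlying graded module is finitely generated
projective. Let $F^iN$ be the submodule generated by the elements of degree $\ge i$. This
is a finite filtration by dg submodules, split as graded modules, with
$F^iN/F^{i+1}N\in\add R[-i]$. So $N$ is perfect and homotopically projective. The
homotopy category of these modules is closed under shifts and cones. It is also idempotent
complete, because idempotents lift to the finite dimensional algebra of strict
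endomorphisms. We therefore identify it with $\per R^\dg$.

If a graded module has a finite resolution $Q$ by finitely generated projectives, then
$\Tot Q=\bigoplus_iQ_i(i)$, with the differential of $Q$, is a finite projective model of
it. The truncations $\tau_{\le n}N$ are dg submodules and define the standard
$t$-structure. So $\D_\fd$ is generated by finite dimensional modules concentrated in
degree $0$, and (H1) gives $\D_\fd\subset\per R^\dg$.

Finally, let $\mathcal T/\mathcal S$ be a Verdier quotient, and let $Y_0\to Y_1\to\cdots$
be morphisms with cones in $\mathcal S$. Suppose each $S\in\mathcal S$ satisfies
$\Hom_{\mathcal T}(S,Y_n)=0$ for $n\gg0$. Then
\begin{equation}\label{verdier}
\Hom_{\mathcal T/\mathcal S}(X,Y_0)=\colim_n\Hom_{\mathcal T}(X,Y_n).
\end{equation}
Indeed, if $Y_i\to Y'$ has cone in $\mathcal S$, then $Y_i\to Y_n$ factors through it for
$n\gg0$. The dual statement gives
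\begin{equation}\label{homC}
\Hom_\C(X,Y)=\colim_{n\to-\infty}\Hom(\tau_{\le n}X,Y).
\end{equation}

\section{The equivalence}\label{main}

Assume (H1) and (H2). For a graded $R$-module $N$ put
\[ W^n(N)=N_n\oplus\dots\oplus N_{n+a-1},\qquad K^n(N)=W^{n+1}(N)\oplus W^n(N). \]
Multiplying row vectors by matrices makes $W^n(N)$ an $A$-module, and
$W^{n+1}(N)U\subset W^n(N)$. So $K^n(N)$ is a $B$-module under
\[ (x,y)(\alpha,u)=(x\alpha,\ xu+y\alpha). \]
The functors $W^n$ and $K^n$ are exact, and replacing $N$ by $N(l)$ replaces $n$ by
$n+l$. For $0\le p<a$ we have
\begin{equation}\label{rows}
W^{-p}(R)=e_pA,\qquad W^{-p-1}(R)=e_pU,\qquad K^{-p-1}(R)=e_pB.
\end{equation}

\begin{Lem}\label{pd}
The algebra $A$ has finite global dimension. For $n<0$, the $B$-module $K^n(R)$ has
finite projective dimension.
\end{Lem}
\begin{proof}
Since $A$ is triangular, its simple modules are the $W^{-p}(L)$ with $0\le p<a$ and $L$
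simple in degree $0$. Apply $W^{-p}$ to the resolution of $L$ in (H1). The module
$W^{-p}(R(l))$ is projective for $0\le l\le p$ and zero for $l>p$. This proves the first
claim.

For $-a\le n<0$, the module $K^n(R)$ is projective by \eqref{rows}. For $n<-a$ we have
$K^n(R)=K^n(R_{<0})$. By \eqref{res}, this has a finite resolution with terms in
$\add\{K^{n+1}(R),\dots,K^{n+a}(R)\}$. Use descending induction on $n$.
\end{proof}

\begin{Lem}\label{coind}
If $\RHom_\gr(R_0,N(n+a))=0$, then for every $B$-module $M$ the projection
$K^n(N)\to W^n(N)$ induces an isomorphism
\[ \RHom_B(M,K^n(N))\cong\RHom_A(M,W^n(N)). \]
\end{Lem}
\begin{proof}
We may assume $n=0$. Put $W=W^0$, and consider the graded modules $X$ for which
\[ \RHom_\gr(X,N)\longrightarrow\RHom_A(WX,WN) \]
is invertible. This class is closed under summands and has the two-out-of-three property
for short exact sequences. It contains $R(-p)$ for $0\le p<a$, since both sides are $N_p$.
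By \eqref{res} it contains $R_{<0}(-a)$. It contains $R_0(-a)$, since both sides vanish.
Hence it contains $R(-a)$.

Now take $X=R(-1)\oplus\dots\oplus R(-a)$, so that $WX=U$. We find that multiplication
gives $W^1(N)\cong\RHom_A(U,WN)$. Thus the $B$-linear map $K^0(N)\to\RHom_A(B,WN)$
adjoint to the projection is invertible. The lemma follows by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Step 1: the functor.}
For a dg module $(N,\delta)$ define
\[ \partial\colon K^n(N)\to K^{n+1}(N),\qquad
   \partial(x,y)=(\delta x,\ \delta y+(-1)^nx). \]
This map is $B$-linear and $\partial^2=0$. The resulting complex $K(N)$ is acyclic, since
$(x,y)\mapsto((-1)^{n-1}y,0)$ is a $k$-linear contraction. Its $n$-cocycles are the pairs
$(-(-1)^n\delta y,\,y)$, and they form the module $M^n(N)$ of \eqref{action}. The functor
$K$, applied to maps componentwise, commutes with shifts and cones and preserves
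homotopies. (It plays the role of the Bernstein--Gelfand--Gelfand functor; compare
\cite{EFS}.)

Let $N$ be finite projective. Then $K(N)$ is bounded above with finite dimensional terms.
By Lemma~\ref{pd} we can choose $n$ such that $K^i(N)$ has finite projective dimension for
all $i<n$. Using the brutal truncation, put
\begin{equation}\label{G}
GN=\sigma^{\ge n}K(N)\cong M^n(N)[-n]\ \in\D_\sg(B).
\end{equation}
The inclusions $\sigma^{\ge n}K(N)\subset\sigma^{\ge n-1}K(N)\subset\cdots$ are
invertible in $\D_\sg(B)$, so $GN$ is canonically independent of $n$. A null-homotopic map
$C\to C'$ of complexes induces a null-homotopic map
$\sigma^{\ge n}C\to\sigma^{\ge n-1}C'$. Moreover
\[ \sigma^{\ge n}(C[1])=(\sigma^{\ge n+1}C)[1],\qquad
   \sigma^{\ge n}\operatorname{cone}(C\to C')
   =\operatorname{cone}(\sigma^{\ge n+1}C\to\sigma^{\ge n}C'). \]
So $G\colon\per R^\dg\to\D_\sg(B)$ is a triangle functor.

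Regard $A$-modules as $B$-modules on which $U$ acts by zero. For an idempotent $f\in R_0$
and $0\le p<a$, Lemma~\ref{pd} allows $n=0$ in \eqref{G} for $N=fR(-p)$. This gives
\begin{equation}\label{image}
G(fR(-p))\cong fe_pA,\qquad\text{and in particular}\quad GR=K^0(R)=e_0A=:E.
\end{equation}

\emph{Step 2: $G$ vanishes on $\D_\fd$.}
Let $Q\to L$ be a resolution as in (H1). The complex $K(\Tot Q)$ is the total complex of
the double complex with terms $K^j(Q_i)$, placed in degree $j-i$. For $n\ll0$, let $C$ be
the subcomplex formed by the terms with $j\ge n$. It contains $\sigma^{\ge n}K(\Tot Q)$.
The quotient consists of the finitely many $K^j(Q_i)$ with $n\le j<n+i$, so it is perfect
by Lemma~\ref{pd}. Since each $K^j$ is exact, $C$ is quasi-isomorphic to
$\sigma^{\ge n}K(L)=K(L)$, which is acyclic. Thus $GL=0$, and $G$ induces a triangle
functor $\C\to\D_\sg(B)$.

\emph{Step 3: $G$ is bijective on $\Hom(R,R[l])$ for $l\ll0$.}
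Put $N=R[l]=R(l)$. By (H2), Lemma~\ref{coind} applies to $K^n(N)$ for all $n\le1$. Since
$E$ is projective over $A$, for these $n$ we get
\[ \Ext_B^{>0}(E,K^n(N))=0,\qquad \Hom_B(E,K^n(N))=\Hom_A(E,W^n(N))=N_n. \]
All these homomorphisms land in the submodule $0\oplus W^n(N)$, which $\partial$ kills.
Hence for every $n<0$,
\[ \Hom_{\D(B)}(E,\sigma^{\ge n}K(N))=H^0\Hom_B(E,K(N))=N_0 . \]
The complex $\sigma^{\ge n}K(N)$ has cohomology only in degree $n$. So a given perfect
complex has no nonzero maps to it for $n\ll0$, and \eqref{verdier} gives
$\Hom_{\D_\sg(B)}(GR,GN)=N_0$. Under this identification, $z\in N_0$ corresponds to
$K^0(g)$, where $g\colon R\to N$ sends $1$ to $z$. This morphism is $Gg$, as required.

\emph{Step 4: $G$ is fully faithful on $\C$.}
Fix $Y=R[i]$. By Step 3, $G$ is bijective on $\Hom(R[l],Y)$ for all $l\ge l_0$, for some
$l_0$. Hence it is bijective on $\Hom(X,Y)$ for every finite projective $X$ generated in
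degrees $<-l_0$, by the five lemma and induction on the length of the filtration
$F^\bullet X$.

For $n\ll0$ this applies to $\tau_{\le n}R=R_{\le n}$. Indeed, its minimal resolution is
generated in degrees $\le n$, and it is finite with finitely generated terms by (H1),
since $R/R_{\le n}$ is finite dimensional. By Step 2, $G$ inverts $R_{\le n}\to R$. Passing
to the colimit in \eqref{homC}, we see that $G$ is bijective on $\Hom_\C(R,R[i])$ for
every $i$. Since $R$ generates $\C$ as a thick subcategory, $G$ is fully faithful.

\emph{Step 5: $G$ is dense.}
By Step 4, the essential image is a triangulated subcategory. By \eqref{image} it contains
the indecomposable projective $A$-modules. By Lemma~\ref{pd} it then contains the simple
$A$-modules. These are all the simple $B$-modules, and they generate $\D_\sg(B)$ under
shifts and cones.
\end{proof}

\section{Calabi--Yau algebras}\label{cy}

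From now on $R$ is as in Theorem~\ref{A}. Fix a finite resolution $P\to R$ by finitely
generated graded projective bimodules, and a homotopy equivalence
$P^\vee:=\Hom_{R^e}(P,R^e)\simeq P(-a)[-d-1]$. The symbols $\Hom_R$ and $\Ext_R$ include
maps of all degrees. The following arguments are well known; compare
\cite[Lemma 4.1]{K2} and \cite[Proposition 4.3]{MM}.

\begin{Lem}\label{dual}
Let $L$ be a finite dimensional graded module.
\begin{enumerate}
\item If $X$ is finitely generated graded projective, then $\Ext^i_R(L,X)=0$ for
$i\ne d+1$, and
\[ \Ext_R^{d+1}(L,X)\cong(D\Hom_R(X,L))(-a). \]
This is natural for $R$-linear maps of any degree, in both variables.
\item If $L$ is concentrated in degree $0$, then its minimal resolution $Q$ has terms in
$\add\{R,\dots,R(a)\}$, with $Q_{d+1}\in\add R(a)$ and $Q_i=0$ for $i>d+1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The complex $L\otimes_RP$ is a finite resolution of $L$ by finitely generated
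projectives, and
\begin{align*}
\Hom_R(L\otimes_RP,X)&=\Hom_{R^e}(P,\Hom_k(L,X))\\
&=X\otimes_RP^\vee\otimes_RDL\ \simeq\ (X\otimes_RDL)(-a)[-d-1].
\end{align*}
Finally, $X\otimes_RDL=D\Hom_R(X,L)$.

(2) The complex $Q$ is a summand of $L\otimes_RP$ and is generated in degrees $\le0$. Its
dual $\Hom_R(Q,R)$ is a bounded minimal complex of projective left modules. By (1), its
only cohomology is $(DL)(-a)$, in position $d+1$. By Nakayama's lemma it ends there, so it
is the minimal resolution of a module concentrated in degree $a$. Hence its terms are
generated in degrees $\le a$, and the term in position $d+1$ is generated in degree $a$.
Dualize back.
\end{proof}

The proof does not use $a\ge1$. It shows that $a\ge0$, and that $a=0$ forces $R=R_0$, in
which case both categories in Theorem~\ref{A} vanish. So $a\ge1$ is no restriction. For
$L\neq0$ we have $0\ne Q_{d+1}\in\add R(a)$ and $Q_0\in\add R$, whence $d\ge0$ and $m\ge1$.

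\begin{proof}[Proof of Theorem~\ref{A}(1) and (3)]
Lemma~\ref{dual}(2) gives (H1). Lemma~\ref{dual}(1) gives $\RHom_\gr(R_0,R(j))=0$ for all
$j\ne a$, and hence (H2). So (1) follows from Theorem~\ref{B}.

In the proof of Lemma~\ref{pd}, the functor $W^{-p}$ kills $Q_{d+1}\in\add R(a)$. So $A$
has global dimension at most $d$. By \eqref{rows} and Lemma~\ref{coind},
$\Ext_B^i(M,B)=\Ext_A^i(M,U)=0$ for $i>d$ and all $M$. For the other side, note that
$R^\op$ is Calabi--Yau with the same $d$ and $a$. Reflecting matrices in the antidiagonal
identifies $B^\op$ with the algebra built from $R^\op$.
\end{proof}

If $R$ is only twisted Calabi--Yau, the same computation holds with $DL$ twisted by an
automorphism. So (H1), (H2) and the equivalence hold in that case too.

\section{Serre duality and cluster tilting}\label{ct}

For a dg module put $\eps(N,\delta)=(N,(-1)^{a+1}\delta)$. The map
$x\mapsto(-1)^{(a+1)|x|}x$ identifies this with the twist in Theorem~\ref{A}(2). Note
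that $\eps R=R$.

\begin{Lem}\label{dgdual}
For a finite dimensional dg module $L$ and $X\in\per R^\dg$,
\[ \Hom(L,X)\cong D\Hom(X,\eps L[m+1]). \]
This is natural in $X$, and natural for strict morphisms in $L$.
\end{Lem}
\begin{proof}
Take $X$ finite projective. Give each $L\otimes_RP_i$ the differential
$\delta_L\otimes1$. The total module of $L\otimes_RP$ is then a finite projective model of
$L$. So $\RHom(L,X)$ is the total complex of a double complex with finitely many columns
$\Hom_R(L\otimes_RP_i,X)$.

By Lemma~\ref{dual}(1), the cohomology in the direction of $P$ lies in column $d+1$. Hence
$\Hom(L,X)$ is the cohomology in degree $-d-1$ of the graded space $\Ext_R^{d+1}(L,X)$,
with differential $(\delta_X)_*-(-1)^j\delta_L^*$ in degree $j$. By the naturality in
Lemma~\ref{dual}(1), this differential is, up to sign, the transpose of
\[ \Hom_R(X,L)_{a-j-1}\to\Hom_R(X,L)_{a-j},\qquad
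   g\mapsto(-1)^{a+1}\delta_Lg-(-1)^{|g|}g\delta_X . \]
This is the differential of the complex $\Hom_R(X,\eps L)$. For $j=-d-1$ we have
$a-j=m+1$.
\end{proof}

The rest adapts the truncation arguments of \cite{Am,Guo,IY}.

\begin{proof}[Proof of Theorem~\ref{A}(2)]
\emph{Serre duality.}
A given perfect module has no nonzero morphisms to modules concentrated in sufficiently
negative degrees. By Lemma~\ref{dgdual}, it also receives none from such modules when they
are finite dimensional. The cone of $\tau_{\le n-1}X\to\tau_{\le n}X$ is $H^n(X)[-n]$, so
the colimit \eqref{homC} stabilizes. In particular $\C$ is $\Hom$-finite.

Let $X,Y$ be finite projective. Choose $l\ll0$ and then $n\ll l$. Put $Y'=\tau_{\le l}Y$,
$X'=\tau_{\le n}X$ and $L=X/X'$. Then
\begin{align*}
\Hom_\C(X,Y)&\cong\Hom(X',Y')\cong\Hom(L,Y'[1])\cong D\Hom(Y',\eps L[m])\\
&\cong D\Hom(Y',\eps X[m])\cong D\Hom_\C(Y,\eps X[m]).
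\end{align*}
The first and last isomorphisms are the stabilization of \eqref{homC}, and the third is
Lemma~\ref{dgdual}. The second and fourth come from the triangle $X'\to X\to L$, because
$\Hom(X,Y'[i])=0$ and $\Hom(Y',\eps X'[m+i])=0$ for $i=0,1$. Truncation is functorial, so
the composite is independent of $l,n$ and natural on $\per R^\dg$. It is therefore natural
on the localization $\C$.

\emph{Rigidity.}
Suppose that $Y\in\per R^\dg$ satisfies
\begin{equation}\label{star}
\Hom(Y,R[j])=0\quad\text{for all }j>0.
\end{equation}
For $n<0$, the module $L=R/R_{\le n}$ is an iterated extension of objects of $\add R[j]$
with $j\ge0$, by its minimal resolution. So $\Hom(Y,L[j])=0$ for $j>0$, and
Lemma~\ref{dgdual} gives $\Hom(L,Y[i])=0$ for $i\le m$. By \eqref{homC},
\begin{equation}\label{range}
\Hom_\C(R,Y[i])=H^i(Y)\quad\text{for }i<m.
\end{equation}
Taking $Y=R$ gives $\Hom_\C(R,R[i])=0$ for $0<i<m$.

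\emph{Every $X\in\C$ has a representative satisfying \eqref{star}.}
Let $(-)^*=\RHom(-,R)$ be the duality between perfect right and left dg modules. A left dg
module becomes a right dg module over the ordinary opposite algebra $R^\op$ if we replace
$\delta$ by $x\mapsto(-1)^{|x|}\delta x$. So finite dimensional left dg modules are
perfect, and their duals lie in $\D_\fd$ by Lemma~\ref{dgdual} for $R^\op$. Hence
$Y=(\tau_{\le0}X^*)^*$ is isomorphic to $X$ in $\C$. It satisfies \eqref{star} because
$\Hom(Y,R[j])=H^j(\tau_{\le0}X^*)$.

\emph{Maximality.}
Suppose $\Hom_\C(R,Y[i])=0$ for $0<i<m$. We may take $Y$ finite projective and satisfying
\eqref{star}. Put $Z=\tau_{\le0}Y$ and $L=Y/Z$, so that $Z\cong Y$ in $\C$. By
\eqref{range}, $H^i(L)=0$ for all $i<m$. Lemma~\ref{dgdual} gives
$\Hom(L[-1],R[j])=DH^{m-j}(L)=0$ for $j>0$. Hence $Z$ satisfies \eqref{star} too.

Replace $Z$ by a finite projective model. By \eqref{star}, $\Hom(Z,Z/F^0Z)=0$, so the
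identity of $Z$ factors through the inclusion $F^0Z\to Z$. Since $H^{>0}(Z)=0$, we have
$\Hom(F^1Z,Z)=0$, so this inclusion factors through $F^0Z/F^1Z\in\add R$. Thus
$Z\in\add R$.

By Serre duality, $\Hom_\C(Y,R[i])\cong D\Hom_\C(R,Y[m-i])$. So the vanishing of these
spaces for $0<i<m$ also characterizes $\add R$. Finally, $\add R$ is functorially finite
because $\C$ is $\Hom$-finite. Hence $R\in\C$ is $m$-cluster tilting, and so is its image
$e_0A\in\D_\sg(B)$.
\end{proof}

The graded companions of Theorem~\ref{A} now follow quickly. Let $\mathcal Q$ be the
quotient of the category of perfect complexes of graded $R$-modules by those with finite
dimensional total cohomology, and put $\Phi=(-1)[1]$.

\begin{Cor}[{Hanihara \cite[Theorem 1.2, Corollary 1.3]{H1}}]
The functor $\Tot$ induces a fully faithful functor $\mathcal Q/\Phi\to\C$ whose image
generates $\C$. The subcategory $\mathcal M=\add\{\Phi^iR\mid i\in\Z\}$ of $\mathcal Q$ is
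$m$-cluster tilting.
\end{Cor}
\begin{proof}
Let $X,Y$ be bounded complexes of finitely generated graded projectives. We have
$\Tot\circ\Phi\cong\Tot$. Decomposing a map by its homological degree gives
$\bigoplus_iH^0\RHom_\gr(X,\Phi^iY)\cong\Hom(\Tot X,\Tot Y)$, as in \cite{KY}. Replace $X$
by its subcomplex $X_{\le n}$ of internal degrees $\le n$, which is perfect of finite
codimension, and let $n\to-\infty$. The dual of \eqref{verdier}, applied on both sides,
gives
\[ \textstyle\bigoplus_i\Hom_{\mathcal Q}(X,\Phi^iY)\cong\Hom_\C(\Tot X,\Tot Y). \]
This proves the first claim, since $R$ is in the image. The sum is finite dimensional, so
$\mathcal M$ is functorially finite. By Theorem~\ref{A}(2), each of the two orthogonality
conditions between $X$ and $\mathcal M$ is equivalent to $\Tot X\in\add R$. This says that
$1_X$ factors through some $R^{\oplus r}$ in $\mathcal Q/\Phi$. Taking the component $i=0$
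shows that this is equivalent to $X\in\mathcal M$.
\end{proof}

\begin{thebibliography}{BIRS}
\bibitem[Am]{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and
quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.
\bibitem[ART]{ART} C.~Amiot, I.~Reiten, G.~Todorov, \emph{The ubiquity of generalized
cluster categories}, Adv. Math. 226 (2011), 3813--3849.
\bibitem[BIRS]{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten, J.~Scott, \emph{Cluster structures
for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009), 1035--1079.
\bibitem[EFS]{EFS} D.~Eisenbud, G.~Fl{\o}ystad, F.-O.~Schreyer, \emph{Sheaf cohomology and
free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003), 4397--4426.
\bibitem[FKQ]{FKQ} L.~Fan, B.~Keller, Y.~Qiu, \emph{Dg enhanced orbit categories and
applications}, arXiv:2405.00093.
\bibitem[Guo]{Guo} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster
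categories}, J. Pure Appl. Algebra 215 (2011), 2055--2071.
\bibitem[H1]{H1} N.~Hanihara, \emph{Cluster categories of formal DG algebras and
singularity categories}, Forum Math. Sigma 10 (2022); arXiv:2003.07858. Numbering follows
the March 2020 version.
\bibitem[H2]{H2} N.~Hanihara, \emph{Calabi--Yau completions for roots of dualizing dg
bimodules}, arXiv:2412.18753.
\bibitem[H3]{H3} N.~Hanihara, \emph{Truncation of dg categories and connective
resolutions}, arXiv:2610.08218.
\bibitem[HI]{HI} N.~Hanihara, O.~Iyama, \emph{Enhanced Auslander--Reiten duality and Morita
theorem for singularity categories}, arXiv:2209.14090.
\bibitem[IY]{IY} O.~Iyama, D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of
triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.
\bibitem[KY]{KY} M.~Kalck, D.~Yang, \emph{Derived categories of graded gentle one-cycle
algebras}, J. Pure Appl. Algebra 222 (2018), 3005--3035.
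\bibitem[K1]{K1} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005),
551--581.
\bibitem[K2]{K2} B.~Keller, \emph{Calabi--Yau triangulated categories}, in: Trends in
representation theory of algebras and related topics, Eur. Math. Soc., 2008, 467--489.
\bibitem[MM]{MM} H.~Minamoto, I.~Mori, \emph{The structure of AS-Gorenstein algebras},
Adv. Math. 226 (2011), 4061--4095.
\bibitem[To]{To} R.~Tomonaga, \emph{Auslander correspondence for higher stable dg
categories and cluster Morita theory}, arXiv:2608.30740.
\end{thebibliography}
\end{document}
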